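\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Quasigeostrophic Motion under Large\\ Almost Periodic Wind Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dissipative quasigeostrophic model in a closed basin is shown to have a unique, exponentially attracting almost periodic solution for every almost periodic wind forcing, however large, once the $\beta$ parameter is large enough. The admissible $L^2$ amplitude grows like $\nu^{5/4}\beta^{3/4}$, where $\nu$ is the viscosity. This order is exact for energy stability under steady forcing, and uniqueness can fail at order $\nu\beta$. For small $\beta$ the uniqueness threshold is found up to a constant factor, which corrects a criterion of Duan and Kloeden. The proof rests on a smoothing estimate for the steady linear problem.
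\end{abstract}

\bigskip
{\bf Short running title:} Large Almost Periodic Wind Forcing

\section{Introduction}

The wind driven circulation of a homogeneous ocean at small Rossby number is described by the barotropic quasigeostrophic (QG) equation \cite{Ped}. For the stream function $\psi(x,y,t)$ and the vorticity $\om=\Delta\psi$ it reads
\begin{equation}\label{eqn}
\om_t+J(\psi,\om)+\beta\psi_x=\nu\Delta\om-r\om+f(x,y,t).
\end{equation}
Here $J(u,v)=u_xv_y-u_yv_x$, $\beta\ge0$ is the northward gradient of the Coriolis parameter, $\nu>0$ is the viscosity, $r\ge0$ is the Ekman friction and $f$ is the wind forcing. On the coast of the basin $D$ we impose the slip conditions
\begin{equation}\label{BC}
\psi=0,\qquad \om=0\qquad\mbox{on }\partial D.
\end{equation}
We assume that $D$ is a bounded Lipschitz domain in which $\|u\|_{H^2}\le C\|\Delta u\|$ whenever $u\in H^1_0$ and $\Delta u\in L^2$, where $\|\cdot\|$ is the $L^2(D)$ norm. This covers all convex basins and all basins with $C^2$ boundary \cite{Gri}, but not reentrant corners. The forcing $f:\R\to L^2(D)$ is almost periodic. With $\lambda$ the first Dirichlet eigenvalue of $-\Delta$, put
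$$
M=\sup_{t\in\R}\|f(t)\|,\qquad \kappa=r+\nu\lambda .
$$

Duan and Kloeden \cite{DK} stated that (\ref{eqn})--(\ref{BC}) has a unique almost periodic solution if
\begin{equation}\label{DK}
\alpha:=\frac r2+\frac{\pi\nu}{|D|}-\frac\beta2\Big(\frac{|D|}{\pi}+1\Big)>0,
\qquad M\le\sqrt{\frac{\pi r}{|D|}}\;\alpha^{3/2}.
\end{equation}
Both $\beta$ and $f$ must therefore be small. The later results for random forcing \cite{DKS} and for equations of Navier--Stokes type \cite{CD} also need small forcing. On the doubly periodic $\beta$--plane, Al-Jaboori and Wirosoetisno \cite{AW} showed that for regular steady forcing the attractor is a point when $\beta$ is large. There the flow becomes zonal, which it cannot do in a closed basin. For basins, Desjardins and Grenier \cite{DG} justified the boundary layer expansion on finite time intervals with no-slip coasts. Their forcing is a small multiple of $\beta$, is smooth, and vanishes near the northern and southern ends of the basin. The linear steady problem was analysed without the last restriction in \cite{DSR}. Here we treat infinite time and forcing that is only square integrable in space.

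\begin{definition}
The model is {\em globally stable} if it has exactly one solution $\psi^*$ on $\R$ with $\om^*$ bounded in $L^2$, this $\om^*$ is almost periodic in $L^2$, and every solution $\psi$ on $[s,\infty)$ satisfies
\begin{equation}\label{decay}
\|\nabla(\psi-\psi^*)(t)\|\le2e^{-\kappa(t-s)/4}\|\nabla(\psi-\psi^*)(s)\|,\qquad t\ge s,
\end{equation}
with $\|\om(t)-\om^*(t)\|$ also tending to zero exponentially.
\end{definition}

In particular the almost periodic solution is then unique. The main result is

\begin{theorem}\label{main}
There is a constant $c>0$, depending only on $D$, such that the model is globally stable whenever $\beta>0$,
\begin{equation}\label{hyp}
M\le c\,\nu^{5/4}\beta^{3/4},\qquad
\|f(t)-f(s)\|\le c\,\nu^2\ \mbox{ for }\ |t-s|\le\nu^{-1/4}\beta^{-3/4}.
\end{equation}
Consequently, for every almost periodic $f$ and every $\nu>0$ there is a $\beta_0$ such that the model is globally stable for all $\beta\ge\beta_0$ and all $r\ge0$.
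\end{theorem}

The second assertion follows from the first because almost periodic functions are bounded and uniformly continuous. Thus a large $\beta$, which (\ref{DK}) forbids, removes the need for small forcing. The next criterion holds for every $\beta$ and involves only $M$. The constant $K=K(D)$ is that of (\ref{J2}) below.

\begin{theorem}\label{allbeta}
The model is globally stable if
$$
M\le\frac{\nu^{1/2}\kappa^{3/2}}{2K\Gamma},\qquad
\Gamma=\min\Big\{1+\frac{\beta}{\kappa\sqrt\lambda},\ \sqrt{\frac{\kappa}{\nu\lambda}}\Big\}.
$$
\end{theorem}

Theorem \ref{allbeta} comes from the classical energy method. Its interest is that it is sharp in the range of \cite{DK}, as Theorem \ref{two} will show.

Call a time independent $f$ {\em energy stable} if there are a steady state $\Psi$ and a $\gamma>0$ such that $e^{\gamma t}\|\nabla(\psi(t)-\Psi)\|$ is nonincreasing for every solution $\psi$. For this property the exponent $3/4$ is exact.

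\begin{theorem}\label{energy}
Every steady $f$ with $\|f\|\le c\,\nu^{5/4}\beta^{3/4}$ is energy stable. Conversely, there is a $C=C(D,r/\nu)$ such that for each $\beta\ge C\nu$ some steady $f\in C_c^\infty(D)$ with $\|f\|\le C\nu^{5/4}\beta^{3/4}$ is not energy stable.
\end{theorem}

\begin{theorem}\label{two}
Let $d$ be the inradius of $D$. There is an absolute constant $C$ such that, for all $D$, $\nu$, $r$ and $\beta$, some time periodic forcing with
$$
M\le C\big(\nu^2d^{-3}+\nu^{1/2}r^{3/2}+\nu\beta\big)
$$
has two distinct time periodic solutions. Moreover, $\sup_{s,t}\|f(t)-f(s)\|$ can be made arbitrarily small.
\end{theorem}

Theorem \ref{two} has three consequences.

First, the exponent $3/4$ in the bound on $M$ in (\ref{hyp}) cannot be replaced by any number above $1$. Where the threshold for uniqueness lies between $\beta^{3/4}$ and $\beta$ is left open.

Second, $\lambda\ge\pi/|D|$, so $\alpha>0$ implies $\beta\le\kappa\sqrt\lambda$. In that range $\Gamma\le2$ and $\nu\beta\le\nu^{1/2}\kappa^{3/2}$. Hence the largest amplitude that guarantees a unique almost periodic solution is $\nu^{1/2}\kappa^{3/2}$, up to factors depending only on $D$.

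Third, the criterion (\ref{DK}) is false for small viscosity. Fix $D$, $\beta$ and $r>\beta(|D|/\pi+1)$, and let $\nu\to0$. The bound in (\ref{DK}) has a positive limit, while that in Theorem \ref{two} tends to zero. The proof in \cite{DK} uses the inequality $|\int J(\Delta u,v)\Delta w|\le C\|\Delta u\|\|\Delta v\|\|\Delta w\|$. This fails as $N\to\infty$ for $u=N^{-2}q\cos Nx$ and $w=N^{-2}q\sin Nx$, where $q\in C^\infty_c(D)$ and $\int q^2v_y\ne0$.

Dissipativity and contraction are treated in Section 2 and steady flows in Section 3, which contains the main new estimates. Theorems \ref{main} and \ref{allbeta} are proved in Section 4, and Theorems \ref{energy} and \ref{two} in Section 5.

We write $(\cdot,\cdot)$ for the $L^2$ scalar product and $V=H^2\cap H^1_0$. Unless stated otherwise, $C$ depends only on $D$. For $u\in V$ we use the Poincar\'e inequalities $\lambda\|u\|^2\le\|\nabla u\|^2$ and $\lambda\|\nabla u\|^2\le\|\Delta u\|^2$, and Agmon's inequality $\|u\|_\infty^2\le C\|u\|\|\Delta u\|$; see \cite{Tem}. We also need
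\begin{equation}\label{J2}
|(J(u,v),\Delta v)|\le K\|\Delta u\|\,\|\nabla v\|\,\|\Delta v\|,\qquad u,v\in V.
\end{equation}
Indeed, $J(u,v)$ vanishes on $\partial D$ and $(J(u,\partial_iv),\partial_iv)=0$, so that
$(J(u,v),\Delta v)=-\sum_i(J(\partial_iu,v),\partial_iv)$. Then (\ref{J2}) follows from Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C\|w\|\|w\|_{H^1}$.

\section{Dynamics of dissipative QG flow}

For each $\om(t_0)\in L^2$ the problem (\ref{eqn})--(\ref{BC}) has a unique solution with $\om\in C([t_0,\infty);L^2)\cap L^2_{loc}([t_0,\infty);H_0^1)$, by the usual Galerkin argument for two dimensional flow \cite{Tem}. Define
$$
a(\psi,\chi)=\nu(\Delta\psi,\Delta\chi)+r(\nabla\psi,\nabla\chi)-\beta(\psi_x,\chi),\qquad
b(\psi,\phi,\chi)=(J(\psi,\chi),\Delta\phi).
$$
Testing (\ref{eqn}) with $-\chi$ gives
\begin{equation}\label{weak}
(\nabla\psi_t,\nabla\chi)+a(\psi,\chi)+b(\psi,\psi,\chi)=-(f,\chi),\qquad\chi\in V.
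\end{equation}
Since $(\zeta_x,\zeta)=0$ and $J(\zeta,\zeta)=0$, we have
\begin{equation}\label{cancel}
\begin{split}
&a(\zeta,\zeta)=\nu\|\Delta\zeta\|^2+r\|\nabla\zeta\|^2,\\
&b(\Psi+\zeta,\Psi+\zeta,\zeta)-b(\Psi,\Psi,\zeta)=b(\Psi,\zeta,\zeta).
\end{split}
\end{equation}
A solution defined on $\R$ with $\om$ bounded in $L^2$ will be called {\em complete}.

\subsection{Dissipativity property}

\begin{lemma}\label{diss}
For every solution on $[t_0,\infty)$, $\|\nabla\om\|$ is bounded on $[t_0+1,\infty)$. A complete solution exists. Every complete solution has $\|\nabla\om\|$ bounded on $\R$ and satisfies
\begin{equation}\label{mean}
\int_s^t\|\om\|^2\le\Big(\frac{M\Gamma}{\kappa}\Big)^2\Big(t-s+\frac1\kappa\Big),\qquad t\ge s.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying (\ref{eqn}) by $-\psi$ and by $\om$ yields
\begin{align}
\tfrac12\tfrac{d}{dt}\|\nabla\psi\|^2+\nu\|\om\|^2+r\|\nabla\psi\|^2&\le M\lambda^{-1/2}\|\nabla\psi\|,\label{en}\\
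\tfrac12\tfrac{d}{dt}\|\om\|^2+\nu\|\nabla\om\|^2+r\|\om\|^2&\le(M+\beta\|\nabla\psi\|)\|\om\|.\label{ens}
\end{align}
Hence $\|\om\|$ and $\int_t^{t+1}\|\nabla\om\|^2$ are bounded in terms of $\|\om(t_0)\|$. Now multiply by $-\Delta\om$ and use $\|J(\psi,\om)\|\le C\|\om\|\|\nabla\om\|^{1/2}\|\Delta\om\|^{1/2}$ to get
$$
\tfrac d{dt}\|\nabla\om\|^2\le C'\big(\|\om\|^4\|\nabla\om\|^2+\|\om\|^2+M^2\big),
$$
where $C'$ depends on the parameters. The uniform Gronwall lemma \cite{Tem} gives both bounds on $\|\nabla\om\|$. The solutions with $\om(-n)=0$ are thus bounded in $H^1_0$ for $t\ge1-n$, with $\om_t$ bounded in $H^{-1}$. A subsequence converges in $L^2$, locally uniformly in $t$, to a complete solution.

For a complete solution, (\ref{en}) gives $\|\nabla\psi\|\le M/(\kappa\sqrt\lambda)$. Then (\ref{ens}) gives $\|\om\|\le(M/\kappa)(1+\beta/(\kappa\sqrt\lambda))$, while integration of (\ref{en}) gives
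$\nu\int_s^t\|\om\|^2\le M^2(\kappa\lambda)^{-1}(t-s+1/\kappa)$. Together these are (\ref{mean}).
\end{proof}

\subsection{Strong contraction property}

The vorticity of the reference flow need not be small. It is enough that its large part acts weakly through the Jacobian.

\begin{lemma}\label{contr}
Let $\psi^*=\Psi+\phi$ be a complete solution such that, for all $\chi\in V$ and $t\ge s$,
\begin{equation}\label{split}
\|J(\Psi(t),\chi)\|\le\frac\nu4\|\Delta\chi\|,\qquad
\frac{K^2}{\nu}\int_s^t\|\Delta\phi\|^2\le\frac{\kappa(t-s)+1}{4}.
\end{equation}
Let $\psi$ be a solution on $[s,\infty)$ for a forcing $\tilde f$ with $\sup_t\|\tilde f(t)-f(t)\|\le\e$. Then
\begin{equation}\label{stab}
\|\nabla(\psi-\psi^*)(t)\|\le2e^{-\kappa(t-s)/4}\|\nabla(\psi-\psi^*)(s)\|+\frac{8\e}{\kappa\sqrt\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=\psi-\psi^*$ and $Y=\|\nabla\zeta\|$. By (\ref{weak}) and (\ref{cancel}),
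\begin{equation}\label{diff}
\tfrac12\tfrac d{dt}Y^2+\nu\|\Delta\zeta\|^2+rY^2=-b(\psi^*,\zeta,\zeta)+(f-\tilde f,\zeta).
\end{equation}
From (\ref{split}), (\ref{J2}) and Young's inequality,
$$
|b(\psi^*,\zeta,\zeta)|\le\frac\nu2\|\Delta\zeta\|^2+\frac{K^2}{\nu}\|\Delta\phi\|^2Y^2 .
$$
Therefore $Y'\le(-\kappa/2+K^2\nu^{-1}\|\Delta\phi\|^2)Y+\e\lambda^{-1/2}$. Gronwall's inequality and $e^{1/4}<2$ give (\ref{stab}).
\end{proof}

\section{Steady QG flow}

Replacing $\psi$ by $\psi/\nu$ and $t$ by $\nu t$ turns the data $(\nu,\beta,r,f)$ into $(1,\beta/\nu,r/\nu,f/\nu^2)$. In this section we therefore take $\nu=1$, and we assume $\beta>0$. Extend $\psi\in V$ by zero and define
$$
[\psi]=\sup_x\Big(\int\psi(x,y)^2\,dy\Big)^{1/2},\qquad
\|\psi\|_\beta=\|\Delta\psi\|+\beta^{1/2}[\psi].
$$
The integral is an absolutely continuous function of $x$, and for fixed $\beta$ the norm $\|\cdot\|_\beta$ is equivalent to that of $V$. Note that $\|\psi\|\le C[\psi]$.

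\subsection{Smoothing property}

The $\beta$ term is absent from the energy identity, but it becomes coercive against a weight that increases eastward. Bresch and Colin \cite{BC} used the weight $e^x$ to bound $\|\psi\|$; see also \cite{DSR}. We let the weight increase only across a strip of the Munk width $\beta^{-1/3}$, as in Kato's smoothing argument for the KdV equation \cite{Kato}. This bounds $\psi$ on every meridian.

\begin{lemma}\label{smooth}
Let $\ell$ be a linear form on $V$ with $|\ell(\chi)|\le G\|\chi\|_\beta$. There is a unique $\psi\in V$ with $a(\psi,\chi)=\ell(\chi)$ for all $\chi\in V$, and $\|\psi\|_\beta\le360\,G$.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from (\ref{cancel}) and the Lax--Milgram theorem. Put $E=\|\Delta\psi\|$, $T=[\psi]$ and $Z=E+\beta^{1/2}T$. The choice $\chi=\psi$ gives $E^2\le GZ$. For $x_0\in\R$ and $\delta=\beta^{-1/3}$ let
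$$
k(x)=\frac1{2\delta}e^{-|x-x_0|/\delta},\qquad m(x)=\int_{-\infty}^xk .
$$
Then $0\le m\le1$, $|k'|=k/\delta$ and $\|k\|_{L^2(\R)}=\frac12\delta^{-1/2}$. Hence
$$
\|k\psi\|\le\tfrac12\delta^{-1/2}T,\qquad
\|k'\psi\|\le\tfrac12\beta^{1/2}T,\qquad
\|k^2\psi\|\le\tfrac14\beta^{1/2}T .
$$
Integration by parts gives
$$
\|k\nabla\psi\|^2=-(k^2\psi,\Delta\psi)-2(k'\psi,k\psi_x)\le\tfrac1{16}Z^2+Z\|k\nabla\psi\|,
$$
so $\|k\nabla\psi\|\le\frac54Z$. Since $\Delta(m\psi)=m\Delta\psi+2k\psi_x+k'\psi$, it follows that $\|m\psi\|_\beta\le4Z$ for every $x_0$.

To allow for friction, use the weight
$$
\mu(x)=\int_0^\infty e^{-u}\,m(x+ru/\beta)\,du .
$$
It satisfies $\mu\ge0$ and $\beta\mu'-r\mu''=\beta k$. It is an average of translates of $m$, so $\|\mu\psi\|_\beta\le4Z$. We have
$$
a(\psi,\mu\psi)=(\Delta\psi,\Delta(\mu\psi))+r\int_D\mu|\nabla\psi|^2+\frac12\int_D(\beta\mu'-r\mu'')\psi^2 ,
$$
and the choice $\chi=\mu\psi$ yields
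\begin{equation}\label{strip}
\beta\int_Dk\psi^2\le8(E+G)Z .
\end{equation}
Finally, $k-\delta^2k''$ is the Dirac mass at $x_0$. Thus
\begin{align*}
\int\psi(x_0,y)^2\,dy&=\int_Dk\psi^2+2\delta^2\int_Dk'\psi\psi_x\\
&=\int_Dk\psi^2-2\delta^2\int_Dk\big(\psi\Delta\psi+|\nabla\psi|^2\big)
\le\int_Dk\psi^2+\delta^{3/2}TE .
\end{align*}
Take the supremum over $x_0$ and use (\ref{strip}) to get $\beta T^2\le9EZ+8GZ$. Then $Z^2\le2E^2+2\beta T^2\le18(G+E)Z$. Hence $Z\le18G+18\sqrt{GZ}\le180G+Z/2$.
\end{proof}

\subsection{Jacobian estimate}

Put $\tn\psi=\beta^{-1/4}\|\psi\|_\beta$, so that $[\psi]\,\|\Delta\psi\|\le\tn\psi^2$.

\begin{lemma}\label{mult}
For all $\psi,\chi\in V$,
$$
\|\nabla\psi\|\le C\tn\psi,\qquad\|J(\psi,\chi)\|\le C\tn\psi\,\|\Delta\chi\| .
$$
\end{lemma}

\begin{proof}
Let $w\in C_c^\infty(\R^2)$. From
$$
\|w\nabla\psi\|^2=-(w^2\psi,\Delta\psi)-2(\psi\nabla w,w\nabla\psi)
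$$
we obtain
$$
\|w\nabla\psi\|^2\le2\|w^2\psi\|\,\|\Delta\psi\|+4\|\psi\|_\infty^2\|\nabla w\|^2 .
$$
Agmon's inequality gives $\|\psi\|^2_\infty\le C[\psi]\|\Delta\psi\|$. The embedding $H^1(\R^2)\subset L^6(\R^2)$ gives
$$
\|w^2\psi\|^2\le[\psi]^2\int\sup_yw^4\,dx\le4[\psi]^2\int_{\R^2}|w|^3|w_y|\le C[\psi]^2\|w\|_{H^1(\R^2)}^4 .
$$
By extension and density, $\|w\nabla\psi\|\le C\tn\psi\,\|w\|_{H^1(D)}$ for all $w\in H^1(D)$. Now take $w=1$, $w=\chi_x$ and $w=\chi_y$.
\end{proof}

\subsection{Steady states}

\begin{lemma}\label{steady}
There is a $c_0=c_0(D)>0$ with the following property. To each $g\in L^2$ with $\|g\|\le c_0\beta^{3/4}$ corresponds a solution $\Psi=\Phi(g)\in V$ of
\begin{equation}\label{st}
a(\Psi,\chi)+b(\Psi,\Psi,\chi)=-(g,\chi),\qquad\chi\in V,
\end{equation}
such that $\Phi(0)=0$ and $\tn{\Phi(g)-\Phi(\tilde g)}\le C\beta^{-3/4}\|g-\tilde g\|$.
\end{lemma}

\begin{proof}
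Define $Sg$ and $Q(\psi,\phi)$ in $V$ by
$$
a(Sg,\chi)=-(g,\chi),\qquad a(Q(\psi,\phi),\chi)=-b(\psi,\phi,\chi).
$$
We have $|(g,\chi)|\le C\beta^{-1/2}\|g\|\|\chi\|_\beta$. By Lemma \ref{mult} we also have $|b(\psi,\phi,\chi)|\le C\tn\psi\,\|\phi\|_\beta\|\chi\|_\beta$. Lemma \ref{smooth} therefore gives
$$
\tn{Sg}\le C_0\beta^{-3/4}\|g\|,\qquad\tn{Q(\psi,\phi)}\le C_0\tn\psi\,\tn\phi ,
$$
with $C_0$ independent of $\beta$ and $r$. Take $c_0=1/(8C_0^2)$. Then $\Psi\mapsto Sg+Q(\Psi,\Psi)$ maps the ball $\tn\Psi\le1/(4C_0)$ into itself and contracts it by the factor $1/2$. Its fixed point $\Phi(g)$ solves (\ref{st}), and $\tn{\Phi(g)-\Phi(\tilde g)}\le2\tn{S(g-\tilde g)}$.
\end{proof}

\section{Almost periodicity}

A continuous function $f:\R\to L^2$ is {\em almost periodic} if for each $\e>0$ there is an $L>0$ such that every interval of length $L$ contains an $\e$--almost period, that is, a $\tau$ with $\sup_t\|f(t+\tau)-f(t)\|\le\e$; see \cite{AP}. Almost periods pass from the forcing to the solution by a classical argument.

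\begin{lemma}\label{ap}
If some complete solution $\psi^*$ has a decomposition satisfying (\ref{split}), then the model is globally stable.
\end{lemma}

\begin{proof}
With $\e=0$, (\ref{stab}) is (\ref{decay}). Letting $s\to-\infty$ shows that $\psi^*$ is the only complete solution. If $\zeta$ and $\Delta\zeta$ both lie in $H_0^1$, then
\begin{equation}\label{interp}
\|\Delta\zeta\|^2\le\|\nabla\zeta\|\,\|\nabla\Delta\zeta\| .
\end{equation}
Together with Lemma \ref{diss}, this gives exponential convergence of the vorticity.

Let $\tau$ be an $\e$--almost period of $f$. Apply (\ref{stab}) to $\psi^*(\cdot+\tau)$, which solves the equation with forcing $f(\cdot+\tau)$, and let $s\to-\infty$. With $R=\sup_t\|\nabla\om^*(t)\|$, (\ref{interp}) gives
$$
\sup_t\|\om^*(t+\tau)-\om^*(t)\|^2\le\frac{16R\,\e}{\kappa\sqrt\lambda}.
$$
Hence $\om^*$ is almost periodic.
\end{proof}

The last inequality also shows that any period of $f$ is a period of $\om^*$.

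\begin{proof}[Proof of Theorem \ref{allbeta}]
Take any complete solution, and put $\Psi=0$ and $\phi=\psi^*$. By (\ref{mean}), condition (\ref{split}) holds when $K^2M^2\Gamma^2\le\nu\kappa^3/4$. Apply Lemma \ref{ap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Scale to $\nu=1$ and let $c\le c_0$. We compare the flow with the steady state that belongs to a short time average of the wind. Put
$$
h=\beta^{-3/4},\qquad g(t)=\frac1h\int_t^{t+h}f(s)\,ds .
$$
By (\ref{hyp}),
$$
\|g(t)\|\le c\beta^{3/4},\qquad\|g'(t)\|\le c\beta^{3/4},\qquad\|g(t)-f(t)\|\le c .
$$
By Lemma \ref{steady}, $\Psi(t)=\Phi(g(t))$ is a bounded Lipschitz curve in $V$, with $\tn\Psi\le Cc$ and $\tn{\Psi_t}\le Cc$ almost everywhere. Lemma \ref{mult} then gives
\begin{equation}\label{small}
\|J(\Psi,\chi)\|\le Cc\,\|\Delta\chi\|,\qquad\|\nabla\Psi_t\|\le Cc .
\end{equation}
So the first condition in (\ref{split}) holds if $c$ is small.

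Let $\psi^*$ be a complete solution and put $\phi=\psi^*-\Psi$. Subtract (\ref{st}) from (\ref{weak}) and take $\chi=\phi$. By (\ref{cancel}),
$$
\tfrac12\tfrac d{dt}\|\nabla\phi\|^2+\|\Delta\phi\|^2+r\|\nabla\phi\|^2
=-b(\Psi,\phi,\phi)+(g-f,\phi)-(\nabla\Psi_t,\nabla\phi).
$$
The right side is at most $\frac14\|\Delta\phi\|^2+Cc\|\Delta\phi\|$. Therefore
$$
\tfrac d{dt}\|\nabla\phi\|^2+\|\Delta\phi\|^2\le Cc^2 .
$$
Since $\phi$ is bounded on $\R$, this implies first $\|\nabla\phi\|^2\le Cc^2$ and then
$$
\int_s^t\|\Delta\phi\|^2\le Cc^2(t-s+1).
$$
As $\kappa\ge\lambda$, the second condition in (\ref{split}) holds once $c$ is small enough in terms of $D$ alone. Lemma \ref{ap} completes the proof.
\end{proof}

\section{Sharpness}

\subsection{Energy stability}

\begin{proof}[Proof of Theorem \ref{energy}]
Scale to $\nu=1$. If $\|f\|\le c\beta^{3/4}$, then $\Psi=\Phi(f)$ is a steady state satisfying the first inequality of (\ref{split}). By (\ref{diff}), $f$ is energy stable with $\gamma=3\kappa/4$.

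For the converse we use narrow zonal jets. Fix real functions $q,p\in C_c^\infty(D)$ with $q\not\equiv0$ and $p=x$ near the support of $q$. With $N=\beta^{1/4}$ and a constant $A$, put
$$
\Psi=AN^{-1}q\cos Ny,\qquad\zeta=p+N^{-2}q\sin Ny .
$$
As $N\to\infty$, uniformly on $D$,
$$
J(\Psi,\zeta)=Aq\sin Ny+O(N^{-1}),\qquad\Delta\zeta=\Delta p-q\sin Ny+O(N^{-1}).
$$
Since $q\Delta p=0$, it follows that
$$
-b(\Psi,\zeta,\zeta)-\|\Delta\zeta\|^2-r\|\nabla\zeta\|^2\ \longrightarrow\ \frac{A-1}2\|q\|^2-\|\Delta p\|^2-r\|\nabla p\|^2 .
$$
Fix $A$ so that the limit is positive. The function $\Psi$ is a steady state for
$$
f=J(\Psi,\Delta\Psi)+\beta\Psi_x-\Delta^2\Psi+r\Delta\Psi ,
$$
and $\|f\|=O(N+\beta N^{-1}+N^3)=O(\beta^{3/4})$. By (\ref{diff}), for large $\beta$ the solution starting at $\Psi+\zeta$ initially moves away from $\Psi$ in the energy norm. An energy stable forcing has only one steady state, so $f$ is not energy stable.
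\end{proof}

\subsection{Nonuniqueness}

We start from an unstable vortex of the kind discovered by Vishik \cite{Vis}. Let $(\rho,\vartheta)$ be polar coordinates, and let $H_n\subset L^2(\R^2)$ consist of the complex functions $W(\rho)e^{in\vartheta}$. We use the following result of Castro, Faraco, Mengual and Solera \cite[Section 2]{CFMS}.

\medskip\noindent
{\em There are a real radial $\Omega\in C_c^\infty(\R^2)$ of mean zero, an integer $n\ge2$, a number $z_0$ with ${\rm Re}\,z_0>0$ and a nonzero $w\in H_n$ such that}
\begin{equation}\label{vortex}
z_0w+J(\Delta^{-1}\Omega,w)+J(\Delta^{-1}w,\Omega)=0 .
\end{equation}

Since $\Omega$ has mean zero, $\Omega=\Delta U$ for a radial $U\in C_c^\infty(\R^2)$. On $H_n$, the radial part of $\Delta^{-1}w$ is
$$
-\frac1{2n}\int_0^\infty\min(\rho/s,s/\rho)^nW(s)\,s\,ds ,
$$
and the kernel has norm $O(\rho)$ in $L^2(s\,ds)$.

Adding viscosity to such a vortex by spectral perturbation is an idea used in \cite{ABC,MS}. The construction of two solutions from one solution of the linearized equation goes back to Golovkin \cite{Gol}. We need the following form of Hurwitz's theorem.

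\begin{lemma}\label{hur}
Let $T_j(z)$ and $T(z)$ be compact operators, analytic in ${\rm Re}\,z>0$, with $T_j\to T$ in norm locally uniformly. Suppose that $I+T(z)$ is invertible at one point of this half plane and singular at another. Then, for all large $j$, $I+T_j(z)$ is singular at some point of the half plane.
\end{lemma}

\begin{proof}
By the analytic Fredholm theorem, $I+T$ is invertible on a small circle around the singular point. On this circle $(I+T_j)^{-1}$ is uniformly bounded for large $j$. If these inverses existed on the whole disc for infinitely many $j$, the maximum principle would bound them at the centre. Then $I+T$ would be invertible there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
{\em Step 1: viscosity.} On $H_n$ the operator $A_0w=J(U,w)=inU'w/\rho$ is bounded and skew-adjoint. The operator $A_1w=J(\Delta^{-1}w,\Omega)=-in\Omega'\Delta^{-1}w/\rho$ is Hilbert--Schmidt. For $\sigma\ge0$ and ${\rm Re}\,z>0$, the resolvent $R_\sigma(z)=(z+A_0-\sigma\Delta)^{-1}$ has norm at most $1/{\rm Re}\,z$. For $w\in H^2\cap H_n$ we have $R_\sigma w-R_0w=\sigma R_\sigma\Delta R_0w$. So $R_\sigma\to R_0$ strongly, and $R_\sigma A_1\to R_0A_1$ in norm, locally uniformly in $z$.

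By (\ref{vortex}), $I+R_0(z_0)A_1$ is singular, while $I+R_0(z)A_1$ is invertible for large real $z$. Lemma \ref{hur} gives an unstable eigenvalue for some $\sigma>0$. Divide the eigenvalue equation by $\sigma$, and rename $U/\sigma$ as $U$. With
$$
{\cal T}\chi=J(U,\Delta\chi)+J(\chi,\Delta U),
$$
we obtain a $z_1$ with ${\rm Re}\,z_1>0$ and a nonzero $w_1\in H^2\cap H_n$ such that
\begin{equation}\label{visc}
z_1w_1-\Delta w_1+{\cal T}\Delta^{-1}w_1=0 .
\end{equation}
From now on $U$ is fixed, and constants depending only on $U$ are absolute.

{\em Step 2: large basins.} Let $B$ be an open disc centred at $0$ that contains the support of $U$. Let $X$ be the space of functions in $L^2(B)$ with mean zero, extended by zero. Consider a basin $D'\supset2B$ and parameters $\beta',r'\in[0,1]$. For $g\in X$ and ${\rm Re}\,z\ge0$, the Lax--Milgram theorem gives a unique solution of
\begin{equation}\label{res}
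z\Delta\chi+\beta'\chi_x-\Delta^2\chi+r'\Delta\chi+g=0,\qquad\chi=\Delta\chi=0\ \mbox{ on }\partial D' .
\end{equation}
Put ${\cal K}(z)g={\cal T}\chi$. This lies in $X$, being the divergence of a field supported in $B$. Define ${\cal K}_\infty(z)$ in the same way for $D'=\R^2$, $\beta'=r'=0$ and ${\rm Re}\,z>0$. In that case the Fourier transform gives a solution with $\nabla\chi,\Delta\chi\in L^2$, unique up to a constant.

Because $g$ has mean zero,
$$
{\rm Re}\,z\,\|\nabla\chi\|^2+\|\Delta\chi\|^2\le|(g,\chi)|\le C\|g\|\,\|\nabla\chi\| .
$$
By interior elliptic regularity, $\|\nabla\chi\|_{H^3(B)}\le C\|g\|$. For $z$ in a compact subset of ${\rm Re}\,z>0$, this bound is uniform in $D'$, $\beta'$ and $r'$. So ${\cal K}(z)$ and ${\cal K}_\infty(z)$ are compact analytic families. For bounded $D'$, ${\cal K}$ is also compact and norm continuous up to ${\rm Re}\,z=0$.

Now let $D'_j$ contain discs around $0$ with radii tending to infinity, and let $\beta'_j,r'_j\to0$. Suppose that $z_j\to z$ with ${\rm Re}\,z>0$ and that $g_j\rightharpoonup g$. Every local weak limit of the solutions of (\ref{res}), normalized by constants, solves the problem in the plane with $\nabla\chi,\Delta\chi\in L^2$. Hence ${\cal K}_j(z_j)g_j\to{\cal K}_\infty(z)g$ strongly. The same holds with ${\cal K}_\infty$ in place of ${\cal K}_j$. It follows that ${\cal K}_j\to{\cal K}_\infty$ in norm, locally uniformly.

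Take $g={\cal T}\Delta^{-1}w_1$, which is nonzero by (\ref{visc}). The corresponding plane solution $\chi$ at $z=z_1$ can be chosen of angular mode $n$, and it satisfies $\Delta\chi=w_1$. So $\chi-\Delta^{-1}w_1$ is a multiple of $\rho^ne^{in\vartheta}$. This multiple is zero, because $\nabla\chi\in L^2$ and $\Delta^{-1}w_1=O(\rho)$. Thus $g={\cal K}_\infty(z_1)g$.

Next suppose that $g=\theta{\cal K}(z)g\ne0$ with $0\le\theta\le1$ and ${\rm Re}\,z\ge0$. Then
$$
(z+r')\|\nabla\chi\|^2+\|\Delta\chi\|^2-\beta'(\chi_x,\chi)=\theta({\cal T}\chi,\chi),
$$
and $|({\cal T}\chi,\chi)|\le C\|\nabla\chi\|(\|\nabla\chi\|+\|\Delta\chi\|)$. The real part gives $\|\Delta\chi\|\le C\|\nabla\chi\|$ and ${\rm Re}\,z\le C$, also in the plane. For bounded $D'$ the imaginary part then gives $|{\rm Im}\,z|\le C(D')$. In particular $I-\theta{\cal K}(z)$ and $I-{\cal K}_\infty(z)$ are invertible for large real $z$.

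Lemma \ref{hur} now yields an absolute constant $\eta\in(0,1]$ with the following property. If $D'$ contains the disc of radius $1/\eta$ around $0$ and $\beta',r'\le\eta$, then $I-{\cal K}(z)$ is singular for some $z$ with ${\rm Re}\,z>0$.

{\em Step 3: a neutral mode.} Fix such $D'$, $\beta'$ and $r'$. Consider the set of $\theta\in[0,1]$ for which $I-\theta{\cal K}(z)$ is singular at some $z$ with ${\rm Re}\,z\ge0$. It contains $1$ but not $0$, and it is closed because these $z$ are bounded. Let $\theta>0$ be its least element. The corresponding $z$ is purely imaginary, since otherwise Lemma \ref{hur} would give a smaller element.

Write $z=i\tau$ and let $\chi_0$ be the associated solution of (\ref{res}). After multiplying $\chi_0$ by a constant if necessary, $\chi={\rm Re}(e^{i\tau t}\chi_0)$ is a nonzero periodic solution of
$$
\Delta\chi_t+\theta{\cal T}\chi+\beta'\chi_x-\Delta^2\chi+r'\Delta\chi=0 .
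$$
By (\ref{res}) and elliptic regularity, $\Delta\chi_0\in H^2\cap H_0^1$. So $J(\chi,\Delta\chi)$ is continuous and periodic with values in $L^2$. Since $J(U,\Delta U)=0$, both functions $\psi'_\pm=\theta U\pm\e\chi$ solve the QG model in $D'$ with unit viscosity and the same forcing
$$
f'=\theta\big(\beta'U_x-\Delta^2U+r'\Delta U\big)+\e^2J(\chi,\Delta\chi).
$$
For small $\e>0$, $\|f'(t)\|$ is bounded by an absolute constant, and the oscillation of $f'$ in time is as small as we wish.

{\em Step 4: scaling.} Place the origin at the centre of a disc of radius $d$ in $D$. Put
$$
L=\eta\min\big\{d,\ (\nu/r)^{1/2},\ (\nu/\beta)^{1/3}\big\},
$$
omitting any term with zero denominator. Step 3 applies to $D'=D/L$, $\beta'=\beta L^3/\nu$ and $r'=rL^2/\nu$. The functions $\nu\psi'_\pm(x/L,y/L,\nu t/L^2)$ solve (\ref{eqn})--(\ref{BC}) with the forcing $f=\nu^2L^{-4}f'(x/L,y/L,\nu t/L^2)$. Therefore
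$$
M\le C\nu^2L^{-3}\le C\eta^{-3}\big(\nu^2d^{-3}+\nu^{1/2}r^{3/2}+\nu\beta\big).\qedhere
$$
\end{proof}

\end{document}
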